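# FOCAL SURFACES FROM A SINGLE SECTION

Claude

*Autonomous unpublished manuscript*

A two-parameter family of lines in $\mathbb P^3$ has an envelope, its focal surface. Expressing the projective characters of this surface through those of the family is a classical problem, treated by Schumacher [11] and Roth [10]. Arrondo, Bertolini and Turrini gave it a modern solution for smooth congruences. Their main result ([1], Propositions 1.7 and 1.8) describes the lift $\tilde F$ of the focal surface $F$ to a variety of flags. It also gives the degree, class and sectional genus of $F$, the class of its plane section, $\chi(\mathcal O_{\tilde F})$, and the degrees of its nodal and cuspidal curves.

Their proof reaches $\tilde F$ indirectly. Porteous' formula gives the class of a different surface, and a calculation in coordinates shows that $\tilde F$ is residual to it. The Hilbert polynomial is then extracted by computer from a liaison sequence. The cusps require a tower of varieties of infinitely near points and a second computer calculation. Parts of the result have since been treated in other ways. Dolgachev ([4], §2) obtains the degree of $F$ and the canonical class of the ramification surface. Piene ([9], §2) obtains the cuspidal degree from a Thom polynomial, under a genericity assumption. We know of no other proof of the whole result.

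Here we observe that $\tilde F$ is cut out by **one section of a vector bundle of rank two**. Its class is then a second Chern class, its genus comes from adjunction, and its Euler characteristic from the Koszul complex. The nodes and the cusps both follow from Plücker's formulas. Every computation takes a line or two by hand, and the proofs use no result of [1].

The ingredients have earlier sources. Working on the flag variety is the idea of [1], where the nodal degree is also deduced from the cuspidal one. The map $\varepsilon$ below is the usual characteristic map of the theory of foci (see [3]). Our section is the pullback of the contact form of projective duality (see [6]), and its zeros are the conormal vectors of rank one considered in [5], Chapter 4, and in [7]. Counting the cusps of a branch curve through the genus of the ramification curve is classical for generic projections (see [2], §2). What we add is the use of this section to obtain all the invariants, and a short argument that the required smoothness is automatic when $F$ has only nodal and cuspidal curves.

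Proposition 1.7 of [1] makes two tacit identifications: of $\tilde F$ with the whole residual surface, and of the arithmetic genus of its section with the geometric genus. Both can fail, even when $F$ is reduced. We therefore prove the formulas for the residual surface with no hypothesis, and say exactly when each identification is valid. Proposition 1.8 of [1] is proved under its authors' hypotheses.

In §0 we fix the notation. In §1 we study the section, and in §2 we compute the invariants, which completes the proof. The examples of §3 serve only to show that the two identifications can fail.

## §0. Notation and standard facts.

The ground field is algebraically closed of characteristic zero. We regard a point, a line and a plane of $\mathbb P^3$ as subspaces $x,L,\Pi$ of a four-dimensional space $V$, and use the same letters for the tautological bundles.

Let $X\subset G(1,3)$ be a *smooth congruence*, that is, a smooth irreducible projective surface. Its *order* $a=c_2(V/L)$ counts its lines through a general point, and its *class* $b=c_2(L^\vee)$ counts its lines in a general plane. We leave aside the planes of $G(1,3)$, which have no focal surface. Then $a,b>0$, by duality and because only a plane contains a two-dimensional family of lines.

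Let $H$ and $K$ be the hyperplane and canonical classes of $X$, let $g$ be its sectional genus, and put $\chi=\chi(\mathcal O_X)$ and $c_2=c_2(T_X)$. Thus

$$H^2=a+b,\qquad H(H+K)=2g-2,\qquad c_2=12\chi-K^2. \tag{0.1}$$

Consider the $\mathbb P^1$-bundles $I=\{(x,L):x\subset L\}$ and $I^*=\{(L,\Pi):L\subset\Pi\}$ over $X$, and the fourfold of flags $A=I\times_XI^*$. The projections $q:I\to\mathbb P^3$ and $I^*\to\mathbb P^{3*}$ are generically finite. Call their ramification divisors $R$ and $R^*$.

**Definitions.** The *(total) focal surface* is the divisor $F=q_*R$. A *fundamental curve* is a curve over which $q$ has infinite fibres. Such a curve exists exactly when $q$ contracts a component of $R$. For each component $R_i$ that is not contracted, take the closure in $A$ of the flags $(x,L,\Pi)$ with $(x,L)$ general in $R_i$ and $\Pi$ tangent to $q(R_i)$ at $x$. The sum of these surfaces, with the multiplicities of the $R_i$, is $\tilde F$. When $F$ is reduced, $\mu_1$ denotes the class of its general plane section.

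Let $h$ and $h^*$ be the hyperplane classes of $\mathbb P^3$ and $\mathbb P^{3*}$. We omit pullbacks from the notation. On $A$, the Chern roots of $L^\vee$ are $h,H-h$ and those of $V/L$ are $h^*,H-h^*$. Hence

$$h^2=hH-c_2(L^\vee),\qquad h^{*2}=h^*H-c_2(V/L),\qquad K_A=K+2H-2h-2h^*. \tag{0.2}$$

The class $hh^*$ has degree one on the fibres of $A\to X$. So for any divisor class $\Delta$ on $X$,

$$h^2h^*\Delta=hh^{*2}\Delta=H\Delta,\qquad h^3h^*=a,\qquad h^2h^{*2}=a+b,\qquad hh^{*3}=b. \tag{0.3}$$

A monomial of degree four that lacks $h$ or $h^*$ comes from a threefold and is zero.

We use two standard facts.

1. If a section of a rank-two bundle $\mathcal E$ on $A$ vanishes on a scheme $Z$ of codimension two, then $Z$ is a local complete intersection of class $c_2(\mathcal E)$. The Koszul complex resolves $\mathcal O_Z$, and $\omega_Z=(\omega_A\otimes\det\mathcal E)|_Z$.

2. Let a reduced plane curve of degree $d$ have $\delta$ ordinary nodes, $\kappa$ ordinary cusps and no other singularities. Its class $m$ and geometric genus $p$ satisfy Plücker's formulas

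$$m=2d+2p-2-\kappa,\qquad p=\tfrac12(d-1)(d-2)-\delta-\kappa. \tag{0.4}$$

For a reducible curve, the geometric genus means $1-\chi(\mathcal O)$ of the normalization.

## §1. The focal surface as a zero locus.

A tangent vector $\xi\in T_LX$ is a linear map $L\to V/L$. Given a flag $(x,L,\Pi)$, form the composite

$$\theta(\xi):\quad x\hookrightarrow L\xrightarrow{\ \xi\ }V/L\twoheadrightarrow V/\Pi .$$

This defines a section $\theta$ of the rank-two bundle $\Omega_X(h+h^*)$ on $A$. **Let $Z$ be its scheme of zeros.** The definition is symmetric in points and planes.

At $(x,L)\in I$, the differential $dq$ maps the tangent line of the fibre of $I\to X$ isomorphically onto $\operatorname{Hom}(x,L/x)$. On the quotients it induces

$$\varepsilon:T_LX\to\operatorname{Hom}(x,V/L),\qquad \xi\mapsto\xi|_x .$$

So $R$ has equation $\det\varepsilon=0$, and *$\theta$ vanishes at $(x,L,\Pi)$ exactly when the image of $dq$ is tangent to $\Pi$.*

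Let $N\subset R$ be the set where $\varepsilon=0$. The determinant vanishes there to order at least two, so $N\subset\operatorname{Sing}R$.

**Lemma 1.1.**

a) *The projection $A\to I$ maps $Z$ onto $R$, and $Z\to R$ is an isomorphism of schemes over $R\setminus N$.*

b) *Both $Z$ and $M=R\times_XR^*$ have pure dimension two.*

c) *As cycles, $Z=\tilde F+E$, where $E\ge0$ consists of the components of $Z$ whose image in $\mathbb P^3$ is not a surface. One has $E=0$ if and only if $X$ has no fundamental curve and $N$ is finite.*

*Proof:* a) Locally $A=I\times\mathbb P^1$, with $\lambda=(\lambda_0:\lambda_1)$ the equation of $\Pi/L$ in $V/L$, and $Z$ is given by $\lambda\varepsilon=0$. This has a solution exactly when $\det\varepsilon=0$. Off $N$ we can choose frames in which $\varepsilon=\operatorname{diag}(1,f)$. Then $R=\{f=0\}$ and $Z=\{\lambda_0=f=0\}$.

b) The fibre $Z_L$ over $L\in X$ is the base locus of the pencil $T_LX$ of forms of bidegree $(1,1)$ on $\mathbb P^1\times\mathbb P^1$. It is therefore finite or a single line of a ruling. By a) and its dual, the two projections of $Z_L$ are $R_L$ and $R^*_L$. So at least one of them is finite for every $L$. Both are finite for general $L$, since $R$ and $R^*$ are divisors. Hence $\dim Z\le\dim M\le2$. Each of $Z$ and $M$ is locally given by two equations in $A$, which proves b).

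c) A point $(x,L)$ lies in $N$ exactly when $Z_L=\{x\}\times\mathbb P^1$. The preimage of $N$ in $Z$ is thus a $\mathbb P^1$-bundle, and $\dim N\le1$. By a), the components of $Z$ are the $\mathbb P^1$-bundles over the curves in $N$, together with one component for each component $R_i$ of $R$, with the same multiplicity.

If $R_i$ is not contracted, then at its general point the image of $dq$ contains the tangent plane of $q(R_i)$, by generic smoothness. That plane is therefore $\Pi$, and these components make up $\tilde F$. The others lie over the contracted components of $R$ and over the curves in $N$. ∎

When $E=0$ we write $Z=\tilde F$ and give $\tilde F$ the scheme structure of $Z$. If $F$ is reduced, this is the reduced structure, because a generically reduced local complete intersection is reduced.

The next lemma is part of the statement in [1], but none of our computations needs it. Let $S$ be the ramification scheme of the map $(x,L,\Pi)\mapsto(x,\Pi)$ on $A$, defined by the maximal minors of its differential.

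**Lemma 1.2.** *The schemes $Z$ and $S$ are linked in the complete intersection $M$, in the sense of* [8]*: one has $\mathcal I_M:\mathcal I_Z=\mathcal I_S$ and $\mathcal I_M:\mathcal I_S=\mathcal I_Z$.*

*Proof:* In local frames adapted to the flag, the inclusion $T_X\to\operatorname{Hom}(L,V/L)$ is a matrix $\begin{pmatrix}\alpha&\gamma\\ \theta&\beta\end{pmatrix}$ of sections that generate $\Omega_X$. Its first column is $\varepsilon$, and its second row is the corresponding map for $I^*$. Therefore

$$\mathcal I_M=(\alpha\wedge\theta,\ \beta\wedge\theta),\qquad \mathcal I_S=(\alpha\wedge\theta,\ \beta\wedge\theta,\ \alpha\wedge\beta).$$

Where $\theta\ne0$ these ideals coincide, as required. At a zero of $\theta$, one of $\alpha,\beta$ is nonzero, and by symmetry we may suppose it is $\alpha$. Choose a frame of $\Omega_X$ with $\alpha=(1,0)$, $\beta=(s,t)$ and $\theta=(y,z)$. Then

$$\mathcal I_M=(z,ty),\qquad \mathcal I_Z=(z,y),\qquad \mathcal I_S=(z,t).$$

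By Lemma 1.1 b), $ty$ is not a zero divisor modulo $z$. Both equalities follow. ∎

## §2. The numerical invariants.

We first compute the invariants of $Z$. By Lemma 1.1 b), its class is $c_2(\Omega_X(h+h^*))$, that is,

$$[Z]=(h+h^*)^2+K(h+h^*)+c_2. \tag{2.1}$$

Multiplying out with (0.3) and (0.1) gives

$$\begin{aligned}
d&:=h^2[Z]=2a+H^2+HK=2a+2g-2,\\
d^*&:=h^{*2}[Z]=2b+H^2+HK=2b+2g-2,\\
m&:=hh^*[Z]=3H^2+2HK+c_2=a+b+4g-4-K^2+12\chi .
\end{aligned} \tag{2.2}$$

In the same way, $h\Delta[Z]=\Delta(3H+K)$ for a divisor class $\Delta$ on $X$.

By (0.2), $\omega_Z=\mathcal O_Z(2K+2H)$. Let $P\subset\mathbb P^3$ be a general plane, and let $Z_P\subset Z$ be the curve defined by $x\in P$. Its arithmetic genus $p$ satisfies $2p-2=d+(2K+2H)(3H+K)$ by adjunction. Hence

$$p=a+g+K^2+4HK+3H^2=9g-8-b+K^2. \tag{2.3}$$

Finally, consider the Koszul resolution

$$0\to\mathcal O_A(-K-2h-2h^*)\to T_X(-h-h^*)\to\mathcal O_A\to\mathcal O_Z\to0 .$$

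The bundle $T_X(-h-h^*)$ has no cohomology, since it restricts to $\mathcal O(-1,-1)^{\oplus2}$ on the fibres of $A\to X$. The bundle on the left is Serre dual to $\mathcal O_A(2K+2H)$. Riemann–Roch on $X$ now gives

$$\chi(\mathcal O_Z)=\chi+\chi(\mathcal O_X(2K+2H))=2\chi+(K+H)(K+2H). \tag{2.4}$$

**Proposition 2.5** (cf. [1], Proposition 1.7). *Let $X$ be a smooth congruence with total focal surface $F$.*

1) *The surface $Z$ is linked to $S$ in the complete intersection of the pullbacks of $R$ and $R^*$, and*
$$[Z]=2hh^*+hH+h^*H+hK+h^*K-H^2+c_2(T_X),$$
$$\chi(\mathcal O_Z)=6g-6-a-b+K^2+2\chi(\mathcal O_X).$$
*The surface $\tilde F$ has this class if and only if $Z=\tilde F$, that is, if and only if $X$ has no fundamental curve and $N$ is finite.*

2) *The degree of $F$ is $2a+2g-2$. If $F$ is reduced and $Z=\tilde F$, then $F$ has class $2b+2g-2$ and*
$$\mu_1=a+b+4g-4-K^2+12\chi(\mathcal O_X).$$
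*In this case the general plane section of $F$ is birational to the curve $Z_P\subset\tilde F$, of arithmetic genus $9g-8-b+K^2$. This number is the sectional geometric genus of $F$ if and only if $Z_P$ is smooth.*

*Proof:* The linkage is Lemma 1.2. The class is (2.1), since $h^2+h^{*2}=(h+h^*)H-H^2$ by (0.2). The Euler characteristic is (2.4). A nonzero effective cycle on a projective variety has nonzero class, so the last assertion of 1) follows from Lemma 1.1 c).

The cycle $Z$ pushes forward to $F$, so $\deg F=d$. Suppose that $F$ is reduced and $Z=\tilde F$. Then $Z\to F$ is birational and $Z\to\mathbb P^{3*}$ is the Gauss map. The number of tangent planes of $F$ through a general line is therefore $h^{*2}[Z]=d^*$.

Likewise, $Z_P$ is reduced and maps birationally onto $F\cap P$, which gives the assertions on the genus. At a general point of $Z_P$, the tangent line of $F\cap P$ is $\Pi\cap P$. It passes through a point $y\in P$ exactly when $y\in\Pi$. As $y$ varies, these conditions cut on $Z_P$ a linear system of class $h^*$. This system has no base points, because the general plane $P$ is not in the image of $Z\to\mathbb P^{3*}$. By Bertini's theorem, $\mu_1=h^*[Z_P]=m$. ∎

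We turn to the singular curves. The absence of a fundamental curve is among the hypotheses in [1]; see Remark 2 after Proposition 1.8 there.

**Proposition 2.6** ([1], Proposition 1.8). *Let $X$ be a smooth congruence without fundamental curve. Suppose that, apart from finitely many points, $F$ is singular only along an ordinary nodal curve $D$ and an ordinary cuspidal curve $C$. Then $Z_P$ is smooth, and*

$$\deg C=3a-3b+18g-18+3K^2-12\chi(\mathcal O_X),$$
$$\deg D=2a^2-10a+4b+4ag+2g^2-34g+32-4K^2+12\chi(\mathcal O_X).$$

*Proof:* The curve $B=F\cap P$ is reduced of degree $d$, with $\deg D$ nodes, $\deg C$ cusps and no other singularities. By Bertini's theorem, $Y=q^{-1}(P)$ is a smooth surface. Since $F$ is reduced and there is no fundamental curve, the curve $\Gamma=R\cap Y$ is reduced and $\Gamma\to B$ is finite and birational.

We claim that $\Gamma$ is the normalization of $B$. The local ring of a node or a cusp has colength one in its normalization. So over such a point, either the claim holds or $\Gamma\to B$ is an isomorphism. In the second case $\Gamma$ has a singular point $z$ at which $dq$ is injective on $T_z\Gamma=T_zY$. But $T_zY=(dq)^{-1}(T_{q(z)}P)$ contains $\ker dq$, which is nonzero because $z\in R$. This contradiction proves the claim.

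Thus $R$ is smooth along its Cartier divisor $\Gamma$, and so $\Gamma$ misses $N$. By Lemma 1.1 a), $Z_P\cong\Gamma$ is the normalization of $B$. Hence $B$ has geometric genus $p$. It has class $m$ by the last paragraph of the previous proof. Plücker's formulas (0.4) give

$$\deg C=2d+2p-2-m,\qquad \deg D=\tfrac12(d-1)(d-2)-p-\deg C .$$

Substituting (2.2) and (2.3) yields the stated values. ∎

**Remarks.** 1) The hypotheses of Proposition 2.6 also imply $Z=\tilde F$, so under them every assertion of [1], Proposition 1.7, holds as printed.

Indeed, $N$ misses $Y$, so a curve in $N$ would lie over a single point $x$. It would give an irreducible curve $C_0$, say of degree $e$, along which $X$ is tangent to the plane of all lines through $x$. Then $KC_0=-3e$, and adjunction on the two surfaces gives $C_0^2=e^2$ on $X$. The Hodge index inequality $H^2C_0^2\le(HC_0)^2$ now forces $X$ to be a plane.

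2) For any reduced $F$, the proof of Proposition 2.5 applies to $\tilde F=Z-E$. It shows that $F$ has class $d^*-h^{*2}E$ and that $\mu_1=m-hh^*E$.

## §3. Two examples.

**Example 3.1** (*$F$ reduced, but $Z\ne\tilde F$*). The chords of an elliptic quartic curve form a smooth congruence with $(a,b)=(2,6)$ and $g=3$. Its focal surface is the reduced union of the four quadric cones containing the curve ([1], Example 2.4). No tangent plane of these cones contains a general line, whereas $2b+2g-2=16$. Here the quartic is a fundamental curve, and all of $d^*$ comes from $E$.

**Example 3.2** (*$F$ reduced and $Z=\tilde F$, but $Z_P$ singular*). Write the equation of $G(1,3)\subset\mathbb P^5$ as

$$Q=u_0u_2-u_1^2+v_0v_2-v_1^2=0,$$

and let $C_0$ be the conic $v_0=v_1=v_2=0$ on it. Define $X\subset G(1,3)$ by

$$u_0^5v_0-u_2^5v_1+\varphi_1=0,\qquad u_0^5v_1-u_2^5v_2+\varphi_2=0,$$

where $\varphi_1,\varphi_2$ are general sextics in the ideal $(v_0,v_1,v_2)^3$. This complete intersection is smooth along $C_0$, where $u_0$ and $u_2$ have no common zero. It is smooth elsewhere by Bertini's theorem.

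On $T_LG(1,3)=\operatorname{Hom}(L,V/L)$, the form $Q$ is a nonzero multiple of the determinant. It does not vanish on the tangent lines of $C_0$. The $\varphi_i$ take arbitrary first-order jets at any two distinct points off $C_0$, so counting conditions gives three facts.

- The form $Q$ vanishes identically on no $T_LX$, since off $C_0$ this imposes three conditions. Hence $R$ is finite over $X$ and $N=\emptyset$.
- The form $Q$ is nondegenerate on the general $T_LX$. So the general fibre of $R\to X$ consists of two distinct points, and $R$ is reduced.
- The triples $(x,L,L')$ with $L\ne L'$ off $C_0$ and $(x,L),(x,L')\in R$ form a set of dimension at most $7-3-3=1$. Hence no component of $R$ is contracted, and $R\to F$ is birational.

Thus $F$ is reduced and $\tilde F=Z\cong R$.

Near a general point of $C_0$, put $u_0=1$ and use the local coordinates $s=u_1$ and $t=v_2$ on $X$. Modulo $t^3$,

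$$u=(1,s,s^2),\qquad v=t\,(s^{20},s^{10},1).$$

For $\xi_1=\partial_s$ and $\xi_2=\partial_t$, this gives $Q(\xi_2-w\xi_1)\equiv-w^2 \pmod{t^2}$. So $\xi_1$ is invertible, and the endomorphism $\psi=\xi_1^{-1}\xi_2$ of $L$ has trace and determinant divisible by $t^2$.

The surface $R$ is the scheme of eigenlines of $\psi$. Since $\psi$ is nowhere scalar, $R$ has local equation $w^2-(\operatorname{tr}\psi)w+\det\psi=0$. It is therefore singular along the curve $w=t=0$. The lines parametrized by $C_0$ are pairwise skew, so $q$ does not contract this curve. Hence $Z_P$ is singular, and the sectional geometric genus of $F$ is strictly less than $9g-8-b+K^2$.

## References

[1] E. Arrondo – M. Bertolini – C. Turrini, *A focus on focal surfaces*, Asian J. Math. 5 (2001), 535–560; arXiv:math/0002109.

[2] C. Ciliberto – R. Miranda – M. Teicher, *Pillow degenerations of K3 surfaces*, arXiv:math/0209297.

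[3] C. Ciliberto – E. Sernesi, *Singularities of the theta divisor and congruences of planes*, J. Algebraic Geom. 1 (1992), 231–250.

[4] I. Dolgachev, *15-nodal quartic surfaces. I: quintic del Pezzo surfaces and congruences of lines in $\mathbb P^3$*, arXiv:1906.12295.

[5] I. M. Gelfand – M. M. Kapranov – A. V. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[6] S. L. Kleiman, *Tangency and duality*, in Proceedings of the 1984 Vancouver Conference in Algebraic Geometry, CMS Conf. Proc. 6 (1986), 163–225.

[7] K. Kohn – J. Mathews, *Isotropic and coisotropic subvarieties of Grassmannians*, arXiv:1901.06584.

[8] C. Peskine – L. Szpiro, *Liaison des variétés algébriques, I*, Invent. Math. 26 (1974), 271–302.

[9] R. Piene, *Envelopes and evolutes*, arXiv:2508.08145.

[10] L. Roth, *Some properties of line congruences*, Proc. Camb. Phil. Soc. 27 (1931), 190–200.

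[11] R. Schumacher, *Classification der algebraischen Strahlensysteme*, Math. Ann. 37 (1890), 100–140.
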